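\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\p{\mathbf{p}}
\newcommand\E{\mathbf{E}}

\begin{document}

\title{Singmaster's conjecture in the Vinogradov--Korobov range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(n) = \exp(1200 (\log n)^{2/3} (\log\log n)^{1/3})$. We show that for large $t$ the equation $\binom{n}{m}=t$ has at most two solutions with $V(n) \le m \le n/2$, and at most one with $V(n) \le m \le n/V(n)$. This enlarges both regions in a theorem of Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen. Closer to the edge of Pascal's triangle, where exponential sum estimates are not available, we use the larger sieve to show that there are $O((\log t/M)^3)$ solutions with $M \le m \le n/2$. In particular, for each fixed $\alpha>0$ the region $\exp(\log^\alpha n) \le m \le n/2$ contains only $(\log\log t)^{O_\alpha(1)}$ solutions.
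\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following conjecture of Singmaster \cite{singmaster} on repeated entries of Pascal's triangle.

\begin{conjecture}[Singmaster's conjecture]\label{conj}
The number of integer pairs $1 \le m < n$ with
\begin{equation}\label{bnt}
\binom{n}{m} = t
\end{equation}
is bounded uniformly in $t \ge 2$.
\end{conjecture}

Throughout, $t$ is larger than a suitable absolute constant, and $\log_2$ and $\log_3$ denote the twice and three times iterated logarithms. By symmetry it is enough to consider the \emph{left half} $1 \le m \le n/2$ of the triangle. A solution of \eqref{bnt} in the left half satisfies the elementary inequalities
\begin{equation}\label{size}
2^m \le (n/m)^m \le t \le n^m
\end{equation}
and
\begin{equation}\label{n-form}
(t\,m!)^{1/m} \le n < (t\,m!)^{1/m} + m.
\end{equation}
As $m$ and $t$ determine $n$, it follows from \eqref{size} that there are $O(\log t)$ solutions. Abbott, Erd\H{o}s and Hanson \cite{aeh} saved a factor $\log_2 t$, and Kane \cite{kane-1}, \cite{kane-2} reached $O(\log t \log_3 t/\log_2^3 t)$. Away from the edges of the triangle, the conjecture was proved by Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen.

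\begin{theorem}[{\cite[Theorem 1.3 and Proposition 1.9]{mrstt}}]\label{old}
Let $0<\eps<1$ and $0<\eps'<\frac{\eps}{2/3+\eps}$, and let $t$ be large in terms of $\eps$ and $\eps'$.
\begin{itemize}
\item[(i)] At most two solutions of \eqref{bnt} satisfy $\exp(\log^{2/3+\eps} n) \le m \le n/2$.
\item[(ii)] At most one solution satisfies $\exp(\log^{2/3+\eps} n) \le m \le n/\exp(\log^{1-\eps'} n)$.
\item[(iii)] If $(n,m)$ and $(n',m')$ are solutions in the left half with $m,m' \ge \exp(\log^{2/3+\eps}(n+n'))$, then $|m-m'|+|n-n'| \ll_\eps \exp(\log^{2/3+\eps}(n+n'))$.
\end{itemize}
\end{theorem}

A recent account of the problem can be found in \cite{ls}. Our first result enlarges the regions in (i) and (ii). For $x \ge 3$ put
$$ V_0(x) \coloneqq \exp\bigl(600 \log^{2/3} x \,\log_2^{1/3} x\bigr), \qquad V(x) \coloneqq V_0(x)^2. $$

\begin{theorem}[Singmaster's conjecture in the Vinogradov--Korobov range]\label{main}
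If $t$ is sufficiently large, then \eqref{bnt} has at most two solutions with
\begin{equation}\label{region}
V(n) \le m \le n/2,
\end{equation}
and hence at most four with $V(n) \le m \le n-V(n)$. If there are two solutions in \eqref{region}, then both satisfy $m > n/V(n)$. In particular, at most one solution satisfies $V(n) \le m \le n/V(n)$.
\end{theorem}

Our second result applies much closer to the edge, at the price of a bound that grows with $t$.

\begin{theorem}[Counting solutions beyond the interior]\label{count}
For $1 \le M \le \log t$, the number of solutions of \eqref{bnt} with $M \le m \le n/2$ is
$$ O\left( \left(\frac{\log t}{M}\right)^3 \right). $$
\end{theorem}

\begin{corollary}\label{cor}
Let $0<\alpha<1$ and $A>0$. The number of solutions of \eqref{bnt} is
\begin{itemize}
\item[(i)] $O_\alpha(\log_2^{3/\alpha} t)$ in the region $\exp(\log^\alpha n) \le m \le n/2$;
\item[(ii)] $O(\log^{3/(A+1)} t)$ in the region $\log^A n \le m \le n/2$.
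\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{size} we have $\log t \le m \log n$ and $m \ll \log t$. In (i) this gives $\log t/m \le \log^{1/\alpha} m \ll_\alpha \log_2^{1/\alpha} t$. In (ii) it gives $m \ge \log^{A/(A+1)} t$. Now apply Theorem \ref{count}.
\end{proof}

\begin{remark}
The number two in Theorem \ref{main} cannot be lowered, because of the Fibonacci family of solutions of $\binom{n+1}{m-1}=\binom{n}{m}$ found in \cite{lind}, \cite{singmaster-2}. In terms of $t$, the region \eqref{region} contains every solution in the left half with
$$ m \ge C\, \frac{\log t \,\log_3^{1/2} t}{\log_2^{3/2} t} $$
for a suitable absolute constant $C$. Theorem \ref{old} reaches $m \ge \log t/\log_2^{3/2-\eps} t$.
\end{remark}

\begin{remark}
For the range $\exp(\log^{1/2+\eps} n) \le m \le n^{5/6}$, the bound recorded in \cite[Remark 1.6]{mrstt} is $O_\eps(\log t/\log_2^3 t)$. Corollary \ref{cor}(i) replaces it by $O(\log_2^6 t)$.
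\end{remark}

\begin{remark}
These results fall well short of Conjecture \ref{conj}. We do not lower the exponent $2/3$ for boundedness: the gain at the lower end of the region is the replacement of $\log^\eps n$ by a constant multiple of $\log_2^{1/3} n$. This is the point at which Vinogradov's estimate ceases to save a power of the logarithm, and we need such a saving to handle sums over primes. The region $m \ge \log^A n$ is the one for which boundedness is predicted in \cite{mrstt} on the basis of a conjectural equidistribution estimate. There we obtain only Corollary \ref{cor}(ii).
\end{remark}

\subsection{An analog for falling factorials}

Write $(n)_m \coloneqq n(n-1)\cdots(n-m+1)$. By \cite[Theorem 1.8]{mrstt}, if $0<\eps<1$ and $t$ is large in terms of $\eps$, then the equation
\begin{equation}\label{falling}
(n)_m = t
\end{equation}
has at most two solutions with $\exp(\log^{2/3+\eps} n) \le m < n$. In Section \ref{falling-sec} we enlarge this region in the same way.

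\begin{theorem}[Falling factorials in the Vinogradov--Korobov range]\label{main-falling}
If $t$ is sufficiently large, then \eqref{falling} has at most two solutions with $V(n) \le m < n$.
\end{theorem}

\subsection{Strategy of proof}

We start with an identity. Let $(n,m)$ and $(n',m')$ be solutions of \eqref{bnt} in the left half with $m'<m$, so that $n'>n$. Put
\begin{equation}\label{abk}
a \coloneqq n'-n, \qquad b \coloneqq m-m', \qquad k \coloneqq n-m.
\end{equation}
Cancelling factorials in $\binom{n}{m}=\binom{n'}{m'}$ gives
\begin{equation}\label{reduced}
(n')_a \,(m)_b = (n'-m')_{a+b}.
\end{equation}
Since $n'-m'=k+a+b$, this can be written as
$$ \prod_{i=1}^a \frac{n+i}{k+i} = \prod_{j=1}^b \frac{k+a+j}{m-b+j}. $$
The left-hand side is at most $\exp(am/k)$ and the right-hand side is at least $(k/m)^b$. Therefore
\begin{equation}\label{gap}
a \ge b\, \frac{k}{m} \log \frac{k}{m}.
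\end{equation}

The input for Theorem \ref{main} is a statement about the prime factors of blocks of consecutive integers.

\begin{proposition}[Separation estimate]\label{sep}
Let $x,y \ge 3$ and $g,h \ge 1$ be integers.
\begin{itemize}
\item[(i)] Suppose that $g \ge V_0(\max(x,y))$ and $h \le 1.01 g$, and that every prime in $(2g,3g]$ which divides $(x)_g$ also divides $(y)_h$. Then
$$ \min(x,\,y,\,|x-y|) \ll g. $$
\item[(ii)] Let $0<\eta\le 1$. Suppose that $P \ge V_0(y)$ and $h \le 2P/3$, and that every prime in $(P,(1+\eta)P]$ divides $(y)_h$. Then $y \ll_\eta P$.
\end{itemize}
\end{proposition}

We apply part (i) twice: to \eqref{bnt} for the lower end of the region, and to \eqref{reduced} for the upper end.

\begin{proof}[Deduction of Theorem \ref{main}]
Let $(n,m)$ and $(n',m')$ be any two solutions in \eqref{region} with $m'<m$, and use the notation \eqref{abk}. As $t$ is large, so are $n,n',m,m'$. We first show that
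\begin{equation}\label{poly}
n' \ll m^2.
\end{equation}
A prime $p>m$ dividing $(n)_m=m!\,t$ divides $t$, and hence divides $(n')_{m'}$. Also $m>m' \ge V_0(n')$. Proposition \ref{sep}(i), with $(x,g)=(n,m)$ and $(y,h)=(n',m')$, therefore gives
$$ \min(n,a) \le Km $$
for an absolute constant $K \ge 1$.

If $a \le Km$, then \eqref{gap} gives $k \ll m^2$, and \eqref{poly} follows. If $n \le Km$, put $P \coloneqq n-m/2$. Then $P \ge 3m/2$ and $n \ge (1+\frac{1}{2K})P$. Each prime in $(P,n]$ exceeds $m$ and divides $(n)_m$, so it divides $(n')_{m'}$. Proposition \ref{sep}(ii) now gives $n' \ll P \ll m$. This proves \eqref{poly}.

By \eqref{size} and \eqref{poly},
$$ m \ll \log t \le m' \log n' \ll m' \log m. $$
Hence $m > m' \ge (n')^{1/3} > n^{1/3}$. So if \eqref{region} contains more than one solution, then all of its solutions lie in the region of Theorem \ref{old}(i) with $\eps=1/6$. There are therefore at most two.

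Suppose that there are two. By Theorem \ref{old}(iii) with $\eps=1/6$, and by \eqref{poly},
\begin{equation}\label{ab-small}
a,\, b \le m^{1/2}.
\end{equation}
We claim that $k/m < V_0(n')$. If not, then \eqref{gap} gives $a \ge bV_0(n')$, so that $a \ge V_0(n')$ and $a+b \le 1.01a$. By \eqref{reduced}, every prime dividing $(n')_a$ divides $(n'-m')_{a+b}$. Proposition \ref{sep}(i), with $(x,g)=(n',a)$ and $(y,h)=(n'-m',a+b)$, gives
$$ m-b = m' = \min(n',\,n'-m',\,m') \ll a, $$
contrary to \eqref{ab-small}. This proves the claim.

Finally, \eqref{ab-small} gives $n' \le 2n$ and $m' \ge m/2$. Thus $n/m$ and $n'/m'$ are both $O(V_0(2n))$, and so both are less than $V(n) \le V(n')$.
\end{proof}

Theorem \ref{count} follows from a bound for the number of solutions with $m$ in a short interval.

\begin{proposition}[Local count]\label{local}
There is an absolute constant $0<\delta<1/2$ with the following property. Let $t$ be sufficiently large, let $(n_0,m_0)$ be a solution of \eqref{bnt} with $n_0>m_0^3$ and $m_0 \ge \log^{1/2} t$, and put $W \coloneqq \log t/m_0$. Then there are at most $W^2$ solutions $(n,m)$ with
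\begin{equation}\label{window}
n>m^3 \qquad\text{and}\qquad m_0 - \frac{\delta m_0}{W} < m \le m_0.
\end{equation}
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{count}]
There are $O(\log t)$ solutions in all, so we may assume $M \ge \log^{1/2} t$. By Theorem \ref{old}(i), at most two solutions in the left half have $n \le m^3$, and we discard these. The others have $m \le \log t$ by \eqref{size}.

Let $M_1 = 2^i M \le \log t$ with $i \ge 0$, and consider the remaining solutions with $M_1 \le m < 2M_1$. Choose the solution $(n_0,m_0)$ among them with the largest $m_0$, remove all solutions satisfying \eqref{window}, and repeat until none is left. Each step removes at most $(\log t/M_1)^2$ solutions. Successive values of $m_0$ differ by at least $\delta M_1^2/\log t$, so there are $O(\log t/M_1)$ steps. This range therefore contributes $O((\log t/M_1)^3)$ solutions, and we sum over $i$.
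\end{proof}

\subsection{Proof methods}

The idea of separating two solutions through the distribution of $\{n/p\}$ for a random prime $p$ is taken from \cite{mrstt}. There the primes are much smaller than $m$, so all the fractional parts $\{n/p^j\}$ enter, and a covariance analysis is needed when the parameters are nearly commensurable. We use primes slightly larger than the length of the block, as Tao \cite{tao} does for related problems. Only $\{n/p\}$ then matters. Testing against a single character of the smaller frequency makes a study of commensurability unnecessary. The analytic input is the following.

\begin{proposition}[Equidistribution estimate]\label{equid}
Let $X$ be sufficiently large, let $V_0(X) \le P \le X$, and let $I \subset (P,2P]$ be an interval. For real $N$ with $0<|N| \le X^2$,
$$ \sum_{p \in I} e\left(\frac{N}{p}\right) \ll \frac{P}{\log P} \left( \frac{P}{|N|} + \frac{1}{\log P} \right). $$
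\end{proposition}

Estimates of this strength go back to Jutila \cite{jutila}, and a threshold of the same shape as $V(n)$ occurs in the work of Granville and Ramar\'e \cite{gr} on squarefree binomial coefficients. We claim no novelty for Proposition \ref{equid}, but we prove it in Section \ref{equid-sec} in order to have the exact form that we need.

Proposition \ref{local} uses all the prime factors of $t$, and no exponential sums. For a solution $(n,m)$, the integer $n$ lies in one of the classes $0,\dots,m-1$ modulo each prime power dividing $t$. This is the setting of Gallagher's larger sieve \cite{gallagher}, at the critical scale at which the two sides of the sieve inequality nearly balance. Roots of general polynomial congruences at that scale are studied in \cite{ks} and \cite{letendre}. Two features of our problem tip the balance. The admissible classes are consecutive, so each solution can be thickened to a long interval while adding few classes. Moreover, solutions with nearby $m$ have $n$ in a short interval.

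\subsection{Notation}

The relations $X \ll Y$, $Y \gg X$ and $X=O(Y)$ mean $|X| \le CY$, where $C$ is absolute unless subscripts indicate otherwise. We write $X \asymp Y$ if $X \ll Y \ll X$. The letter $p$ denotes a prime, $\Lambda$ is the von Mangoldt function, $\{\theta\}$ is the fractional part of $\theta$, and $e(\theta) \coloneqq e^{2\pi i\theta}$. Results of \cite{mrstt} are numbered as in the arXiv version.

\section{The separation bound}\label{sep-sec}

Here we deduce Proposition \ref{sep} from Proposition \ref{equid}. Note that
\begin{equation}\label{divides}
p \mid (x)_g \quad\Longleftrightarrow\quad \left\{ \frac{x}{p} \right\} < \frac{g}{p}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{sep}(i)]
If the claim fails, there is a sequence of quadruples $(x,y,g,h)$ satisfying the hypotheses for which
\begin{equation}\label{far}
\min(x,\,y,\,|x-y|)/g \to \infty.
\end{equation}
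All limits below are taken along this sequence. Put $X \coloneqq \max(x,y)$. Then $X \to \infty$, hence $g \to \infty$, and eventually $V_0(X) \le 2g \le X$.

Let $\p$ be chosen uniformly from the primes in $(2g,2.02g]$. There are $\gg g/\log g$ of these by the prime number theorem. Proposition \ref{equid} with $P=2g$ gives
\begin{equation}\label{weyl}
\E\, e(N/\p) = o(1) \qquad \text{whenever } |N| \le X^2 \text{ and } |N|/g \to \infty.
\end{equation}
By \eqref{far} and Weyl's criterion, each of $\{x/\p\}$ and $\{y/\p\}$ converges in distribution to the uniform distribution on $[0,1)$.

We have $g/\p > 0.495$ and $h/\p < 0.505$. So, by \eqref{divides} and the hypothesis,
$$ \{x/\p\} < 0.495 \quad\Longrightarrow\quad \{y/\p\} < 0.505. $$
Let $\phi(\theta)$ equal $1$ if $\{\theta\}<1/2$ and $0$ otherwise. If $\phi(x/\p)=1$ and $\phi(y/\p)=0$, then $\{x/\p\} \in [0.495,0.5)$ or $\{y/\p\} \in [0.5,0.505)$. This event therefore has probability at most $0.01+o(1)$. Since $\phi(x/\p)$ and $\phi(y/\p)$ both have mean $1/2+o(1)$, the same bound holds for the event that $\phi(x/\p)=0$ and $\phi(y/\p)=1$. Writing $u \coloneqq \min(x,y)$ and $v \coloneqq \max(x,y)$, we obtain
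\begin{equation}\label{close}
\E\, |\phi(u/\p)-\phi(v/\p)| \le 0.02+o(1).
\end{equation}

We test both functions against $e(-u/\p)$. By the equidistribution of $\{u/\p\}$,
\begin{equation}\label{big}
\bigl|\E\, \phi(u/\p)\, e(-u/\p)\bigr| = \left| \int_0^{1/2} e(-\theta)\, d\theta \right| + o(1) = \frac{1}{\pi}+o(1).
\end{equation}
Next, fix a trigonometric polynomial $T(\theta)=\sum_{|j| \le J} c_j e(j\theta)$ with $\int_0^1 |\phi-T| \le 0.01$. The function $|\phi-T|$ is Riemann integrable, so
$$ \E\, |\phi(v/\p)-T(v/\p)| \le 0.01+o(1). $$
We have $|jv-u| \ge u$ for $j \le 0$, and $|jv-u| \ge v-u$ for $j \ge 1$. By \eqref{far}, the estimate \eqref{weyl} therefore applies to each of the frequencies $N=jv-u$ with $|j| \le J$, and $\E\, T(v/\p)\,e(-u/\p)=o(1)$. Hence
\begin{equation}\label{small}
\bigl|\E\, \phi(v/\p)\, e(-u/\p)\bigr| \le 0.01+o(1).
\end{equation}
Together, \eqref{close}, \eqref{big} and \eqref{small} give $1/\pi \le 0.03$, a contradiction.
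\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}(ii)]
Fix $\eta$, and suppose that $y/P \to \infty$ along a sequence satisfying the hypotheses. Then $y\to\infty$, and so $P \to \infty$. Let $\p$ be chosen uniformly from the primes in $(P,(1+\eta)P]$. As above, Proposition \ref{equid} with $X=y$ shows that $\{y/\p\}$ becomes equidistributed. But \eqref{divides} gives $\{y/\p\}<2/3$ for every value of $\p$, a contradiction.
\end{proof}

\section{Equidistribution}\label{equid-sec}

We now prove Proposition \ref{equid}. As in \cite[\S 4]{mrstt}, we combine Vaughan's identity with Vinogradov's estimate.

\begin{lemma}[Vinogradov's estimate]\label{vin}
Let $Y \ge 2$, let $N'$ be real with $|N'| \ge Y^5$, and let $J \subset [Y,2Y]$ be an interval. Then
$$ \sum_{u \in J} e\left(\frac{N'}{u}\right) \ll Y \exp\left( -2^{-18}\, \frac{\log^3 Y}{\log^2 |N'|} \right). $$
\end{lemma}

\begin{proof}
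This is \cite[Theorem 8.25]{ik}, in the form of \cite[Lemma 4.1]{mrstt}, with $f(u)=N'/u$, $F=|N'|/Y \ge Y^4$ and $\alpha=2$. Indeed $\frac{u^r}{r!}|f^{(r)}(u)|=|N'|/u$ lies in $[F/2,F]$ for all $r \ge 1$. If the side condition $(\log 2)\log^2 F<10^{-3}\log^3 Y$ of that lemma fails, then the claimed bound is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equid}]
If $|N| \le P^{10}$, then \cite[Proposition 1.12(i)]{mrstt} gives
$$ \sum_{p \in I} e\left(\frac{N}{p}\right) = \int_I e\left(\frac{N}{s}\right) \frac{ds}{\log s} + O\left(\frac{P}{\log^2 P}\right). $$
An integration by parts bounds the integral by $O(P^2/(|N|\log P))$, as required.

Assume from now on that $|N|>P^{10}$. By partial summation, and since higher prime powers are negligible, it is enough to prove that
\begin{equation}\label{lambda}
\sum_{r \in I} \Lambda(r)\, e\left(\frac{N}{r}\right) \ll \frac{P}{\log P}
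\end{equation}
for every interval $I \subset (P,2P]$.

Suppose that $P^{1/3} \le Y \le P$ and $P^5 \le |N'| \le X^2$. From $V_0(X) \le P \le X$ we get
$$ 2^{-18}\, \frac{\log^3 Y}{\log^2 |N'|} \ge \frac{\log^3 P}{108 \cdot 2^{18} \log^2 X} \ge \frac{600^3}{108 \cdot 2^{18}} \log_2 X \ge 6 \log_2 P. $$
For such $Y$ and $N'$, and any interval $J \subset [Y,2Y]$, Lemma \ref{vin} thus gives
\begin{equation}\label{integer}
\sum_{u \in J} e\left(\frac{N'}{u}\right) \ll Y \log^{-6} P.
\end{equation}

By Vaughan's identity \cite[Proposition 13.4]{ik}, with both parameters equal to $P^{1/3}$, we have
$$ \Lambda = \alpha_1 * \log + \alpha_2 * 1 + \beta * \gamma $$
on $(P,2P]$. Here $\alpha_1$ and $\alpha_2$ are supported on $[1,P^{2/3}]$, while $\beta$ and $\gamma$ are supported on $(P^{1/3},\infty)$. The coefficients satisfy $|\alpha_1(d)|,|\beta(d)| \le 1$ and $|\alpha_2(d)|,|\gamma(d)| \le \log d$.

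For the first two terms we apply \eqref{integer} with $Y=P/d$ and $N'=N/d$, removing the logarithm by partial summation. Their contribution to \eqref{lambda} is
$$ \ll \log P \sum_{d \le P^{2/3}} \frac{P}{d} \log^{-6} P \ll P \log^{-4} P. $$

The third term contributes $O(\log P)$ sums of the form
$$ S_Y \coloneqq \sum_{Y<u \le 2Y} \beta(u) \sum_{v:\, uv \in I} \gamma(v)\, e\left(\frac{N}{uv}\right), \qquad P^{1/3} \le Y \le 2P^{2/3}. $$
By the Cauchy--Schwarz inequality,
$$ |S_Y|^2 \ll Y \log^2 P \sum_{v,v' \le 2P/Y} \left| \sum_{u \in J_{v,v'}} e\left( \frac{N(1/v-1/v')}{u} \right) \right|, $$
where $J_{v,v'}$ is the interval of those $u \in (Y,2Y]$ with $uv,uv' \in I$. If $v \ne v'$, then
$$ P^5 \le \frac{P^{10}}{4P^{4/3}} \le \left| N \left(\frac1v-\frac1{v'}\right) \right| \le X^2, $$
so \eqref{integer} applies. Bounding the terms with $v=v'$ trivially, we find
$$ |S_Y|^2 \ll Y \log^2 P \left( P + \frac{P^2}{Y} \log^{-6} P \right) \ll P^2 \log^{-4} P. $$
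Summing over $Y$ gives \eqref{lambda}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The larger sieve}\label{sieve-sec}

In this section we prove Proposition \ref{local}, and with it Theorem \ref{count}. We need two classical lemmas, whose short proofs we include.

\begin{lemma}[Gallagher \cite{gallagher}]\label{larger}
Let $\mathcal A$ be a set of $Z \ge 1$ integers in an interval of length $L \ge 1$. Let $\mathcal Q$ be a finite set of prime powers, and suppose that $\mathcal A$ meets at most $\nu(q)$ residue classes modulo each $q \in \mathcal Q$. Then
$$ \sum_{q \in \mathcal Q} \frac{\Lambda(q)}{\nu(q)} \le \log L + \frac{1}{Z} \sum_{q \in \mathcal Q} \Lambda(q). $$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, at least $Z^2/\nu(q)-Z$ ordered pairs of distinct elements of $\mathcal A$ are congruent modulo $q$. For any distinct $z,z' \in \mathcal A$ we have $\sum_{q \mid z-z'} \Lambda(q)=\log|z-z'| \le \log L$. Sum over all pairs and divide by $Z^2$.
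\end{proof}

\begin{lemma}\label{power}
Every prime power dividing $\binom{n}{m}$ divides one of $n,n-1,\dots,n-m+1$.
\end{lemma}

\begin{proof}
By Legendre's formula, the exponent of $p$ in $\binom{n}{m}$ is
$$ \sum_{j \ge 1} \left( \left\lfloor \frac{n}{p^j} \right\rfloor - \left\lfloor \frac{n-m}{p^j} \right\rfloor - \left\lfloor \frac{m}{p^j} \right\rfloor \right). $$
Each summand is $0$ or $1$, and it is $0$ unless $p^j$ divides one of the listed integers. If $p^r$ divides none of them, the sum is therefore at most $r-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We choose $\delta$ at the end, and take $t$ large in terms of $\delta$. No implied constant in this proof depends on $\delta$. By the hypotheses and \eqref{size}, $m_0$ is large and
\begin{equation}\label{w-size}
e^W \ge n_0/m_0 > m_0^2, \qquad 1 \le W \le m_0.
\end{equation}
Suppose that $(n_1,m_1),\dots,(n_K,m_K)$ are distinct solutions satisfying \eqref{window}, with $K>W^2$. They lie in the left half and have $m_j>m_0/2$. Put
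$$ H \coloneqq \lceil m_0/W \rceil, \qquad \mathcal A \coloneqq \{ n_j+i : 1 \le j \le K,\ 0 \le i<H \}. $$
By \eqref{w-size} we have $H \le m_0$ and $H \le 2m_0/W$.

\smallskip
\emph{The size of $\mathcal A$.} By \eqref{gap} and the condition $n>m^3$, any two of the $n_j$ differ by at least $(m_0/2)^2-1>H$. So the elements listed in $\mathcal A$ are distinct, and
\begin{equation}\label{z-size}
Z \coloneqq |\mathcal A| = KH \ge m_0 W = \log t.
\end{equation}

\emph{The diameter of $\mathcal A$.} Let $G(m) \coloneqq (\log t+\log m!)/m$. Then
$$ G(m)-G(m+1) = \frac{\log t - \bigl(m\log(m+1)-\log m!\bigr)}{m(m+1)}, $$
and $0 \le m\log(m+1)-\log m! \le m+1$. Thus $G(m)-G(m+1) \ll W/m_0$ for $m_0/2 \le m<m_0$, and \eqref{window} gives
$$ G(m_j)=G(m_0)+O(\delta). $$
By \eqref{n-form} we have $n_j=e^{G(m_j)}+O(m_0)$. Also $e^{G(m_0)} \le m_0 e^W$. Hence $\mathcal A$ lies in an interval of length $L \ll \delta m_0 e^W+m_0$. By \eqref{w-size} the first term is the larger one, so
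\begin{equation}\label{diam}
\log L \le \log m_0 + W + \log\delta + O(1).
\end{equation}

\emph{The residues of $\mathcal A$.} Let $\mathcal Q$ consist of all prime powers $q \le m_0$, together with the prime powers $q>m_0$ that divide $t$. For those of the first kind take $\nu(q)=q$. For those of the second kind, Lemma \ref{power} shows that each $n_j$ is congruent to one of $0,1,\dots,m_0-1$ modulo $q$, so we may take $\nu(q)=m_0+H$.

We use the identity $\sum_{q \mid t} \Lambda(q)=\log t$, Chebyshev's bound $\sum_{q \le m_0} \Lambda(q) \ll m_0$, and Mertens' estimate $\sum_{q \le m_0} \Lambda(q)/q=\log m_0+O(1)$. Since $m_0+H \le m_0(1+2/W)$, they give
\begin{equation}\label{lower}
\sum_{q \in \mathcal Q} \frac{\Lambda(q)}{\nu(q)} \ge \log m_0 - O(1) + \frac{\log t-O(m_0)}{m_0+H} \ge \log m_0 + W - O(1).
\end{equation}
They also give $\sum_{q \in \mathcal Q} \Lambda(q) \ll \log t$, which is $O(Z)$ by \eqref{z-size}.

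Inserting these estimates and \eqref{diam} into Lemma \ref{larger}, we see that the terms $\log m_0+W$ cancel and leave $\log(1/\delta) \le O(1)$. This is false when $\delta$ is a sufficiently small absolute constant.
\end{proof}

\section{Multiplicity of the falling factorial}\label{falling-sec}

Finally we prove Theorem \ref{main-falling}. Let $(n,m)$ and $(n',m')$ be any two solutions of \eqref{falling} in the stated region, with $m'<m$. Then $a \coloneqq n'-n>0$, and $n,n',m,m'$ are all large. From $(n/e)^m \le (n)_m \le n^m$ we get
\begin{equation}\label{fall-size}
m \log n \asymp \log t \asymp m' \log n'.
\end{equation}
We claim that
\begin{equation}\label{fall-poly}
\log n' \ll \log m.
\end{equation}
By Proposition \ref{sep}(i), with $(x,g)=(n,m)$ and $(y,h)=(n',m')$, either $a \ll m$ or $n \ll m$.

\subsection*{Case $a \ll m$}
We have
$$ 2 \le (n-m')_{m-m'} = \frac{(n')_{m'}}{(n)_{m'}} = \prod_{0 \le i<m'} \left(1+\frac{a}{n-i}\right) \le \exp\left(\frac{am}{n-m}\right). $$
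Hence $n-m \ll m^2$ and $n' \ll m^2$, which gives \eqref{fall-poly}.

\subsection*{Case $n \ll m$}
If $m'>m/3$, then \eqref{fall-poly} follows from \eqref{fall-size}. Otherwise put $P \coloneqq m/2$, so that $m' \le 2P/3$ and $P \ge V_0(n')$. Every prime in $(P,2P]$ divides $m!$, and hence divides $t=(n')_{m'}$. Proposition \ref{sep}(ii) gives $n' \ll m$, and \eqref{fall-poly} follows again.

\medskip
By \eqref{fall-size}, \eqref{fall-poly} and $n>m$, we have $m' \gg m$. Therefore
$$ \log n<\log n' \ll \log m'<\log m. $$
So if the region $V(n) \le m<n$ contains more than one solution, then all of its solutions satisfy $\exp(\log^{5/6} n) \le m<n$. By \cite[Theorem 1.8]{mrstt} with $\eps=1/6$, there are at most two of them. This proves Theorem \ref{main-falling}.

\end{document}
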